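# Stable $Q^5q$ dibaryons beyond the compact approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** The chromomagnetic model predicts no stable dibaryon made of five heavy quarks $Q$ and one light quark $q$. We show that this conclusion changes once the six-body motion is included. For identical heavy quarks, we first prove that compact states lie above threshold for every color-additive potential with the usual sign of the spin force. We then prove that the linear flip-flop string model binds $Q^5q$ for every mass ratio $M/m\ge1$, by at least $0.06\,(\sigma^2/M)^{1/3}$, where $\sigma$ is the string tension. At physical constituent masses this model binds $cccccq$ and $bbbbbq$ by more than 30 MeV. Finally, we treat the fully antisymmetrized color-additive model with linear, Coulomb and spin-spin forces. There all six heavy-flavor contents have arbitrarily many stable levels when $q$ is light enough.

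## I. Introduction

The discoveries of the $X(3872)$, the $P_c$ pentaquarks, the $X(6900)$ and the $T_{cc}^+$ have made multiquarks with heavy flavor an experimental subject [1]. With six quarks, the deuteron is still the only established bound state.

Theory is divided on heavy dibaryons. Lattice calculations find attraction or binding in several fully heavy channels [2]. Potential models find no bound $bbbccc$ state [3] and place compact fully heavy states above threshold [4]. Resonating-group calculations, which use approximate baryon wave functions, bind $\Omega_{QQQ}\Omega_{QQQ}$ by a few MeV or less [5]. Monte Carlo calculations in weakly coupled potential nonrelativistic QCD find no equal-mass hexaquark [6].

The $Q^5q$ systems, with $Q\in\{c,b\}$ and $q\in\{n,s\}$, $n=u,d$, were surveyed by Weng [7] in an extended chromomagnetic model. That work assumes a totally symmetric spatial wave function, takes its couplings from baryons, and reports no stable state. We know of no six-body dynamical treatment of these systems.

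The closest dynamical study is that of Vijande, Valcarce and Richard [8], in the flip-flop string model [9]. They found numerically that six quarks of equal mass are bound, and estimated that $Q^3q^3$ ceases to be bound at $M/m\approx8$–$10$. Ay, Richard and Rubinstein [10] proved that string confinement binds the $QQ\bar q\bar q$ tetraquark at very large mass ratio.

Here we prove three results. The first extends Weng's conclusion for compact $cccccq$ and $bbbbbq$ states to arbitrary potentials. The other two show that stable states exist when compactness is not imposed. Each comparison is made with the exact threshold of the Hamiltonian, so binding cannot result from a poor baryon wave function.

Section II defines the models. Section III gives the results and their proofs, and Sec. IV summarizes them.

## II. The Quark Models

The **color-additive model** is

$$
H_{\rm A}=T-\sum_{i<j}\mathbf F_i\!\cdot\!\mathbf F_j\Big[\tfrac34V(r_{ij})+v_{ij}(r_{ij})\,\mathbf S_i\!\cdot\!\mathbf S_j\Big].\tag{1}
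$$

Here $T$ is the nonrelativistic kinetic energy in the rest frame, and $\mathbf F_i$ and $\mathbf S_i$ are the color and spin operators. The Hamiltonian acts on color singlets that are antisymmetric in identical quarks. The model of Ref. [7] follows on absorbing $T$ into the quark masses and replacing the radial functions by constants.

Six quarks can be split into two triples in ten ways. We write a partition as $P=(A|Bq)$, where $A$ contains three heavy quarks and $B$ two. The **string model** of Ref. [8] is

$$
H_{\rm S}=T+\min_PV_P,\qquad V_P=\frac\sigma2\sum_{(ij)\in P}r_{ij},\tag{2}
$$

where the sum runs over the six pairs inside the two triples. This model has no long-range force between baryons. It assumes that color adjusts instantly to the quark positions, so $H_{\rm S}$ acts on the spatial wave function alone.

In either model, $E_{\rm th}$ is the lowest sum of two exact baryon energies. A level is called stable if it lies below $E_{\rm th}$. The binding energy is $\mathcal B=E_{\rm th}-\inf\operatorname{spec}H$.

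If the spatial wave function is symmetric in five identical heavy quarks, the Pauli principle gives them color $\bar3$ and spin $1/2$. There is then one color-spin state for each total spin $S=0,1$ [7]. We call a state of $H_{\rm A}$ of this product form *compact*.

## III. Results

### A. The compact $cccccq$ and $bbbbbq$ systems

**Theorem 1.** *For any $V$ and any masses, a compact state satisfies*

$$
\langle H_{\rm A}\rangle-E_{\rm th}\ \ge\ \langle T_{\rm rel}\rangle+\tfrac43\langle v_{QQ}\rangle+c_S\langle v_{Qq}\rangle,\qquad c_1=\tfrac13,\quad c_0=\tfrac53,\tag{3}
$$

*where $T_{\rm rel}$ is the relative kinetic energy of $QQQ$ and $QQq$. In particular, no compact state is stable if $v_{ij}\ge0$.*

*Proof.* In a compact state, $-\langle\mathbf F_i\cdot\mathbf F_j\rangle=4/15$ for every pair. The factor $-\langle\mathbf F_i\cdot\mathbf F_j\,\mathbf S_i\cdot\mathbf S_j\rangle$ is $1/5$ for a $QQ$ pair. For a $Qq$ pair it is $1/5$ if $S=0$ and $-1/15$ if $S=1$ [7].

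Let $H_P$ be the spatial Hamiltonian of noninteracting spin-$3/2$ $QQQ$ and spin-$1/2$ $QQq$ baryons in the partition $P$. Inside a baryon the color factor is $2/3$, and the color-spin factors are $1/6$ for $QQ$ and $-1/3$ for $Qq$. Each pair lies inside a baryon in four of the ten partitions. Averaging over $P$ therefore gives the factors $4/15$, $1/15$ and $-2/15$. Hence

$$
\langle H_{\rm A}\rangle=\tfrac1{10}\sum_P\langle H_P\rangle+\tfrac43\langle v_{QQ}\rangle+c_S\langle v_{Qq}\rangle .
$$

Since $\langle H_P\rangle\ge E_{\rm th}+\langle T_{\rm rel}\rangle$, Eq. (3) follows. ∎

Decompositions of this kind are familiar from hadron mass inequalities [11]. With the couplings of Ref. [7], the last two terms of Eq. (3) reproduce the gaps above threshold found there. For $S=1$ they are 97, 99, 48 and 44 MeV for $c^5n$, $c^5s$, $b^5n$ and $b^5s$. Thus the compact ansatz cannot give binding for any choice of potential. A stable state must contain cluster correlations.

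### B. The $cccccq$ and $bbbbbq$ systems in the string model

**Theorem 2.** *Take five quarks of mass $M$ and one of mass $m\le M$ in the model (2). Then*

$$
\frac{\mathcal B}{(\sigma^2/M)^{1/3}}\ \ge\
\begin{cases}
0.06&\text{for all }M/m\ge1,\\
0.14&\text{for }1\le M/m\le880,\\
0.18&\text{for }5\le M/m\le21 .
\end{cases}\tag{4}
$$

*The bounds hold within the $S$-wave spatial states that are symmetric in the five heavy quarks.*

For illustration take the AL1 values [12]: $\sigma=0.1653\ {\rm GeV}^2$ and $m_{n,s,c,b}=0.315,\ 0.577,\ 1.836,\ 5.227$ GeV. Equation (4) gives

$$
\mathcal B(c^5n)\ge44\ {\rm MeV},\qquad \mathcal B(c^5s)\ge34\ {\rm MeV},\qquad \mathcal B(b^5n),\ \mathcal B(b^5s)\ge31\ {\rm MeV}.
$$

The proof superposes the ten two-baryon configurations. Where two of them overlap, the strings can take the cheaper arrangement, and we bound this gain analytically. We set $M=\sigma=1$ and $\Lambda=M/m+1/2$.

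#### 1. The threshold

We use the optimized Hall–Post method [13]. The lowest eigenvalue of $ap^2+r/2$ is $e_0(a/4)^{1/3}$, where $-e_0=-2.338107\ldots$ is the first Airy zero.

For $QQq$, let $\boldsymbol\rho$ be the $QQ$ separation and $\boldsymbol\lambda$ the position of $q$ relative to the $QQ$ midpoint. For any $\theta$, the momenta $\mathbf p_\pm=\theta\mathbf p_\lambda\pm2(1-\theta)\mathbf p_\rho$ are conjugate to the $Qq$ separations $\boldsymbol\lambda\pm\boldsymbol\rho/2$. The kinetic energy is

$$
p_\rho^2+\tfrac\Lambda2p_\lambda^2=a(p_+^2+p_-^2)+b\,p_\rho^2,\qquad a=\frac\Lambda{4\theta^2},\quad b=1-8a(1-\theta)^2 .
$$

If $b>0$, bounding the three pair Hamiltonians separately gives $E(QQq)\ge e_04^{-1/3}(2a^{1/3}+b^{1/3})$. The case $\Lambda=3/2$, $\theta=3/4$ gives $E(QQQ)\ge3e_06^{-1/3}$. Thus

$$
E_{\rm th}\ge3e_06^{-1/3}+e_04^{-1/3}\big(2a^{1/3}+b^{1/3}\big).\tag{5}
$$

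#### 2. A Gaussian inequality

**Lemma.** *Let $\mathbf z,\mathbf y,\mathbf w$ be centered, jointly Gaussian three-vectors whose three Cartesian components are independent and identically distributed. Suppose that $\mathbf y$ and $\mathbf w$ are independent, and that $\mathbf z$ has correlation coefficients $a,b\ge0$ with them. Then*

$$
\big\langle|\mathbf z|\operatorname{sgn}(\mathbf y\cdot\mathbf w)\big\rangle\ge\frac4{3\pi}\,ab\,\langle|\mathbf z|\rangle .\tag{6}
$$

*Proof.* Normalize all variances to one. For two vectors with correlation $\varrho$, the scalar product is proportional to $(1+\varrho)X_1-(1-\varrho)X_2$, with $X_1,X_2$ independent $\chi^2_3$ variables. The ratio $(X_1-X_2)/(X_1+X_2)$ has density $\frac2\pi\sqrt{1-x^2}$. For $0\le\varrho\le1$ the mean sign is therefore

$$
\frac4\pi\int_0^\varrho\sqrt{1-x^2}\,dx\ \ge\ \frac4\pi\Big(\varrho-\frac{\varrho^2}2\Big)\ \ge\ \frac4\pi\,\frac{\varrho}{1+\varrho}.
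$$

Now multiply the measure by $e^{-\zeta z^2}$ and put $\tau=2\zeta/(1+2\zeta)$. The result is a Gaussian measure of total weight $(1-\tau)^{3/2}$. In it $\mathbf y$ and $\mathbf w$ have correlation $-\varrho$, with

$$
\varrho=\frac{\tau ab}{\sqrt{(1-\tau a^2)(1-\tau b^2)}}\ge\frac{\tau ab}{1-\tau ab}.
$$

Hence $\langle(1-e^{-\zeta z^2})\operatorname{sgn}(\mathbf y\cdot\mathbf w)\rangle\ge\frac4\pi ab\,\tau(1-\tau)^{3/2}$. Insert this into

$$
|\mathbf z|=\frac1{2\sqrt\pi}\int_0^\infty(1-e^{-\zeta z^2})\,\zeta^{-3/2}d\zeta .
$$

The left side of Eq. (6) is then at least $\frac4\pi ab\,(2\pi)^{-1/2}\int_0^1(1-\tau)\tau^{-1/2}d\tau$. The integral is $4/3$, and $\langle|\mathbf z|\rangle=4(2\pi)^{-1/2}$. ∎

#### 3. The trial state

Let $\mathbf X$ be the centroid of the heavy quarks, $Z=(\mathbf x_i-\mathbf X)_{i=1}^5$, and $\boldsymbol\xi=\mathbf x_q-\mathbf X$. Then $Z$ comprises four independent three-vectors, and

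$$
T=\tfrac12p_Z^2+\tfrac12(\Lambda-\kappa^2)p_\xi^2,\qquad\kappa^2=\tfrac3{10}.
$$

For $P=(123|45q)$ define $e_P=(-2,-2,-2,3,3)/\sqrt{30}$ and $\mathbf R_P=e_P\cdot Z$, and permute for the other partitions. The midpoint of the pair $B$ is $\mathbf X+\kappa\mathbf R_P$. We take

$$
\Psi=\sum_P\psi_P,\qquad
\psi_P=\exp\Big\{-\frac{Z^2-\beta R_P^2+\gamma(\boldsymbol\xi-\kappa\mathbf R_P)^2}{4\ell^2}\Big\},\qquad\beta=\frac9{10},\quad\ell=\frac34 .\tag{7}
$$

Variances below are per Cartesian component, in units of $\ell^2$. We abbreviate

$$
t=\frac3{8\ell^2}=\frac23,\qquad s=\ell\sqrt{\frac2\pi}=0.598413\ldots,\qquad d^2=\frac1\gamma+\frac12,\qquad g=\kappa^2\gamma .
$$

A pair with variance $d_z^2$ contributes $s\,d_z$ to $\langle V_P\rangle$. Bounding the potential by $V_P$, the energy of a single $\psi_P$ is at most

$$
E_d=t(3.1+\gamma\Lambda)+s(4\sqrt2+2d).
$$

We choose $\gamma$ to minimize $E_d$, which gives

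$$
t\gamma^2\Lambda=\frac sd,\qquad\text{that is,}\qquad\Lambda=\frac st\,\frac{(d^2-1/2)^2}d .\tag{8}
$$

The right side increases with $d$, and $d\ge\sqrt2$ covers all $M/m\ge1$.

In Eq. (5) choose $\theta=1-1/(2d^2)$, so that $a=sd^3/(4t)$ and $b=1-s/(2td)$. Since $t\gamma\Lambda=s\,[d-1/(2d)]$, we obtain

$$
E_d-E_{\rm th}\le\delta(d)\equiv1.5917+0.00511\,d-\frac{0.2992}d-1.4729\Big(1-\frac{0.4489}d\Big)^{1/3}.\tag{9}
$$

Differentiation shows that $\delta$ increases for $d\ge\sqrt2$.

#### 4. The exchange terms

Fix $P=(123|45q)$. The other nine partitions are of two types:

- $k=1$: six like $P'=(124|35q)$, with $c\equiv e_P\cdot e_{P'}=1/6$;
- $k=2$: three like $P'=(145|23q)$, with $c=-2/3$.

Put $c_\pm=(1\pm c)/2$. Let $\mathbf u$ and $\mathbf w$ be the components of $Z$ along the unit vectors proportional to $e_P+e_{P'}$ and $e_P-e_{P'}$. Then $\mathbf R_{P,P'}=\sqrt{c_+}\,\mathbf u\pm\sqrt{c_-}\,\mathbf w$. Define also $\boldsymbol\eta=\boldsymbol\xi-\kappa\sqrt{c_+}\,\mathbf u$.

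In the measure $\psi_P\psi_{P'}$, the vectors $\mathbf u,\mathbf w,\boldsymbol\eta$ and the two remaining components of $Z$ are independent. Their variances are

$$
U=\frac1{1-\beta c_+},\qquad W=\frac1{1-(\beta-g)c_-},\qquad\frac1\gamma,\qquad1,\qquad1 .
$$

For $k=1$ we have $U=40/19$ and $24/17\le W\le8/5$. For $k=2$ we have $U=20/17$ and $12/5\le W\le4$. In both cases $W$ increases with $d$. The normalized overlaps, summed over each type, are

$$
N_1=6\,(UW/10)^{3/2},\qquad N_2=3\,(UW/10)^{3/2}.\tag{10}
$$

Table I decomposes the six pair vectors of $P$ in these variables.

**Table I.** Coefficients of $\boldsymbol\eta,\mathbf u,\mathbf w$ in the pair vectors, and the total variances in the measure $\psi_P\psi_{P'}$. Here $\mathbf x_{ij}=\mathbf x_i-\mathbf x_j$.

| $k$ | Pair vector $\mathbf z$ | $\boldsymbol\eta$ | $\mathbf u$ | $\mathbf w$ | Variance $d_z^2$ |
|---|---|---|---|---|---|
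| 1 | $\mathbf x_{21}$ | 0 | 0 | 0 | $2$ |
| 1 | $\mathbf x_{31},\mathbf x_{32},\mathbf x_{54}$ | 0 | $5/\sqrt{70}$ | $-1/\sqrt2$ | $d_h^2=36/19+W/2$ |
| 1 | $\mathbf x_{q4}$ | 1 | $5/(2\sqrt{70})$ | $-1/\sqrt2$ | $d_q^2=d^2-1/38+W/2$ |
| 1 | $\mathbf x_{q5}$ | 1 | $-5/(2\sqrt{70})$ | 0 | $d^2-1/38$ |
| 2 | $\mathbf x_{32},\mathbf x_{54}$ | 0 | 0 | 0 | $2$ |
| 2 | $\mathbf x_{21},\mathbf x_{31}$ | 0 | $\sqrt5/2$ | $-1/2$ | $d_h^2=67/34+W/4$ |
| 2 | $\mathbf x_{q4},\mathbf x_{q5}$ | 1 | 0 | $-1/2$ | $d_q^2=d^2+W/4$ |

*Kinetic energy.* Divide the matrix element of $T$ by the overlap. In units of $t$, the $\boldsymbol\xi$ gradients contribute $(\gamma\Lambda-g)(1-gc_-W)$, and the $Z$ gradients contribute

$$
2+U+W-2\beta c_+U-2(\beta-g)c_-W+c\big[\beta^2c_+U-(\beta-g)^2c_-W+g\big].
$$

Using the definitions of $U$ and $W$ and Eq. (8), the total is

$$
tJ+t\gamma\Lambda-\frac{3s\,c_-W}{10\,d},\qquad J=2+2\beta-(2\beta-1)(U+W)+\beta^2(c_+U+c_-W).\tag{11}
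$$

Explicitly, $J-3.1=1/95-37W/80$ for $k=1$, and $J-3.1=-7/85-W/8$ for $k=2$.

*Potential energy.* Let $\mathbf y$ be a linear combination of $\mathbf u$ and $\boldsymbol\eta$. We bound the minimum in Eq. (2) by $V_P$ where $\mathbf y\cdot\mathbf w>0$, and by $V_{P'}$ elsewhere. This is allowed because $\psi_P\psi_{P'}>0$.

The permutation $(34)$ for $k=1$, or $(24)(35)$ for $k=2$, exchanges $P$ with $P'$. It preserves the measure and $\mathbf y$, and it reverses $\mathbf w$. Therefore

$$
\big\langle\min\nolimits_{P''}V_{P''}\big\rangle\le\langle V_P\rangle+\langle V_P\operatorname{sgn}(\mathbf y\cdot\mathbf w)\rangle .\tag{12}
$$

Let $\nu_z\le0$ be the coefficient of $\mathbf w$ in a pair vector $\mathbf z$. Pairs with $\nu_z=0$ do not contribute to the last term. Choose $\mathbf y$ to be the $(\mathbf u,\boldsymbol\eta)$ part of $\sum_z|\nu_z|\,\mathbf z/d_z$. By Table I, every contributing pair is positively correlated with $\mathbf y$ and with $-\mathbf w$. The lemma then bounds the last term of Eq. (12) above by $-s\frac4{3\pi}(W\operatorname{Var}\mathbf y)^{1/2}$.

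For $k=1$,

$$
2\operatorname{Var}\mathbf y=\frac4{133}\Big(\frac{15}{d_h}+\frac5{2d_q}\Big)^2+1-\frac{9/19+W/2}{d_q^2}.
$$

The cross term of the square exceeds the subtracted fraction, because $d_h<1.65$ and $d_q>\sqrt2$. For $k=2$ we keep the variance exactly. The last term of Eq. (12) is thus at most $-sG_k$, with

$$
G_1=\frac4{3\pi}\Big[\frac W2\Big(\frac{900}{133\,d_h^2}+1\Big)\Big]^{1/2},\qquad
G_2=\frac4{3\pi}\Big[W\Big(\frac{25}{17\,d_h^2}+\frac{d^2-1/2}{d^2+W/4}\Big)\Big]^{1/2}.\tag{13}
$$

Both increase with $d$.

*Total.* We now subtract $E_d$ from the sum of Eqs. (11) and (12). Apart from $-sG_k$, the heavy-quark terms are

$$
h_1=t(J-3.1)+3s(d_h-\sqrt2),\qquad h_2=t(J-3.1)+2s(d_h-\sqrt2).
$$

On the allowed ranges, $h_1$ decreases with $W$ and $h_2$ increases. Their values at $W=24/17$ and $W=4$ give $h_1\le-0.072$ and $h_2\le-0.018$.

For the two light pairs, use $d_z\le d+(d_z^2-d^2)/(2d)$ and add the last term of Eq. (11). The result is $s(W/8-1/38)/d\le0.174\,s/d$ for $k=1$, and zero for $k=2$. Hence

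$$
\frac{\langle\Psi|H_{\rm S}|\Psi\rangle}{\langle\Psi|\Psi\rangle}\le E_d-\Gamma,\qquad\Gamma=\frac{N_1\Delta_1+N_2\Delta_2}{1+N_1+N_2},\tag{14}
$$

where

$$
\Delta_1=0.072+s\Big(G_1-\frac{0.174}d\Big),\qquad\Delta_2=0.018+sG_2 .
$$

#### 5. Mass ratios up to 24000

The quantities $N_k$, $\Delta_k$ and $\delta$ all increase with $d$. On an interval of $d$, we therefore evaluate $N_k$ and $\Delta_k$ at the left end and $\delta$ at the right end. Table II lists the values.

In each row both $\Delta_k$ exceed the listed bound $\Gamma_0$. The inequality $\sum_kN_k(\Delta_k-\Gamma_0)\ge\Gamma_0$, which is equivalent to $\Gamma\ge\Gamma_0$, then holds on the whole interval. Since $\mathcal B\ge\Gamma_0-\delta$, this proves Eq. (4) for $M/m\le24000$.

**Table II.** Values of Eqs. (9), (10) and (14). The entries for $N_k$, $\Delta_k$ and $\Gamma_0$ are rounded down, and those for $\delta$ are rounded up.

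| $d$ | $M/m$ (approx.) | $N_1$ | $N_2$ | $\Delta_1$ | $\Delta_2$ | $\Gamma_0$ | $\delta$ | $\mathcal B\ge$ |
|---|---|---|---|---|---|---|---|---|
| $[\sqrt2,2]$ | 0.93–4.998 | 0.972 | 0.450 | 0.403 | 0.439 | 0.243 | 0.100 | 0.143 |
| $[2,3]$ | 4.998–21.1 | 1.079 | 0.664 | 0.436 | 0.522 | 0.297 | 0.112 | 0.185 |
| $[3,10]$ | 21.1–888 | 1.132 | 0.819 | 0.459 | 0.580 | 0.337 | 0.163 | 0.174 |
| $[10,30]$ | 888–24208 | 1.169 | 0.954 | 0.486 | 0.633 | 0.375 | 0.270 | 0.105 |

#### 6. Mass ratios above 24000

A Gaussian is no longer accurate enough for the light quark. We set $\gamma=0$ in Eq. (7) and multiply $\Psi$ by the exact ground state $f(\boldsymbol\xi)$ of $\frac12\Lambda'p_\xi^2+|\boldsymbol\xi|$, where $\Lambda'=\Lambda-\kappa^2$. Its energy is $e_0(\Lambda'/2)^{1/3}$. We take $\mathbf y=\mathbf u$, so that the choice of partition depends only on $Z$.

The heavy-quark terms are computed as before, with $W=8/5$ and $W=4$, and with the second term in each bracket of Eq. (13) omitted. This gives

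$$
N_1\ge1.172,\quad h_1-sG_1\le-0.437,\qquad N_2\ge0.968,\quad h_2-sG_2\le-0.375 .
$$

The heavy-quark energy is therefore at most $3.1t+4\sqrt2s-0.278<5.174$.

For fixed $\mathbf z$, the average over the directions of $\boldsymbol\xi$ obeys

$$
\overline{|\boldsymbol\xi-\mathbf z|}=r_>+\frac{r_<^2}{3r_>}\le|\boldsymbol\xi|+\frac{z^2}{3|\boldsymbol\xi|},\tag{15}
$$

where $r_>$ and $r_<$ are the larger and smaller of $|\boldsymbol\xi|$ and $|\mathbf z|$. The two light pairs thus cost at most $\langle|\boldsymbol\xi|\rangle+\frac16\langle Z^2\rangle\langle|\boldsymbol\xi|^{-1}\rangle$. Here

$$
\langle Z^2\rangle=3\ell^2\,\frac{13+\sum_kN_k(2+U+W)}{1+N_1+N_2}<14.4 .
$$

The hydrogen inequality $\langle r^{-1}\rangle\le\langle p^2\rangle^{1/2}$ and the virial theorem give $\langle|\boldsymbol\xi|^{-1}\rangle\le(e_0/3)^{1/2}(2/\Lambda')^{1/3}<0.039$. The total energy is less than $5.268+e_0(\Lambda/2)^{1/3}$.

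Equation (5) with $\theta=1$ gives $E_{\rm th}\ge5.333+e_0(\Lambda/2)^{1/3}$. Hence $\mathcal B>0.06$, which completes the proof of Theorem 2. ∎

The contrast with $Q^3q^3$ [8] has a simple origin. There one partition falls below the others as $M/m$ grows. For $Q^5q$ all ten partitions stay degenerate, so the exchange gain persists.

Theorem 2 also holds for any lower potential with the same baryons. One example is the adiabatic approximation to Eq. (1) with $V=\sigma r$ and $v_{ij}=0$, which keeps the lowest eigenvalue of the color matrix. Each $V_P$ is an expectation value of that matrix.

### C. All six flavor systems in the color-additive model

We now keep the color dynamics, the Pauli principle, and the Coulomb and spin forces.

**Theorem 3.** *In Eq. (1), let $V=\sigma r-\alpha/r$ with $\sigma>0$, and let $|v_{ij}(r)|\le C/r$. Fix these functions and the heavy masses. For each content $c^jb^{5-j}q$, $0\le j\le5$, and each integer $K$, there is an $m_K>0$ such that $H_{\rm A}$ has at least $K$ min-max levels below $E_{\rm th}$ whenever the light mass satisfies $m<m_K$.*

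The mechanism is color polarization, known from the van der Waals force between singlets [14]. Here it acts between a singlet and a colored diquark, and produces a $1/R$ attraction. The light quark then surrounds the heavy core, as in the heavy-diquark argument for tetraquarks [15].

*Proof.* **The heavy core.** Let $H_5$ be the Hamiltonian of the five heavy quarks in color $\bar3$. Let $E_*$ be the minimum over partitions of $E_A+E_B$, the ground energies of a singlet triple and an antitriplet pair. Let $\psi_0=\phi_A\phi_B$ attain this minimum. Both factors are eigenfunctions in confining potentials, so their tails decay faster than any power [16].

Let $\mathbf R$ join the two centers of mass, and let $\mathbf z_i$ be the position of quark $i$ within its cluster. Define $\mathbf F_A=\sum_{i\in A}\mathbf F_i$ and $\mathbf D_A=\sum_{i\in A}(\hat{\mathbf R}\cdot\mathbf z_i)\mathbf F_i$, and likewise for $B$. Since $0\le|\mathbf R+\mathbf z|-R-\hat{\mathbf R}\cdot\mathbf z\le z^2/(2R)$, the interaction between well-separated clusters is

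$$
V_{AB}=-\tfrac34\sigma\big[R\,\mathbf F_A\!\cdot\!\mathbf F_B+\mathbf D_A\!\cdot\!\mathbf F_B-\mathbf F_A\!\cdot\!\mathbf D_B\big]+O\Big(\frac{1+\sum_iz_i^2}R\Big).\tag{16}
$$

The remainder includes the Coulomb and spin terms.

Put $\psi_1=\mathbf D_A\cdot\mathbf F_B\,\psi_0$. This state has the same antisymmetry within each cluster as $\psi_0$. In it $A$ is an octet, while $B$ and the whole system are antitriplets. Hence $\mathbf F_A\cdot\mathbf F_B\,\psi_1=-\frac32\psi_1$.

In a three-quark singlet, $\langle F_i^aF_j^b\rangle$ equals $\delta^{ab}/6$ for $i=j$ and $-\delta^{ab}/12$ otherwise. It follows that

$$
\|\psi_1\|^2=\frac19\sum_{i<j\in A}\big\langle(\hat{\mathbf R}\cdot\mathbf r_{ij})^2\big\rangle .
$$

At fixed $\mathbf R$ we have $\langle\psi_0|V_{AB}|\psi_0\rangle=0$ exactly, because $\langle\mathbf F_i\rangle=0$ in a singlet. Equation (16) gives

$$
\langle\psi_1|V_{AB}|\psi_0\rangle=-\tfrac34\sigma\|\psi_1\|^2+O(R^{-1}),\qquad
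\langle\psi_1|V_{AB}|\psi_1\rangle=\tfrac98\sigma R\,\|\psi_1\|^2+O(1).
$$

Take the trial state

$$
\psi_L=L^{-3/2}\chi(R/L)\Big(\psi_0+\frac2{3R}\,\psi_1\Big),
$$

where $\chi$ is smooth, normalized and supported in $(1,2)$. Its relative kinetic energy is $O(L^{-2})$. The internal Hamiltonians conserve the color of $A$, so they do not connect $\psi_0$ with $\psi_1$, and they contribute $E_*+O(L^{-2})$. Averaging over $\hat{\mathbf R}$,

$$
\langle H_5\rangle=E_*-\frac\sigma{54}\sum_{i<j\in A}\langle r_{ij}^2\rangle\,\Big\langle\frac1R\Big\rangle+O(L^{-2}).\tag{17}
$$

This is below $E_*$ for large $L$.

Throughout this construction we cut $\phi_A$ and $\phi_B$ off smoothly and symmetrically, so that $|\mathbf z_i|\le L/10$. Their energies and moments change by less than any power of $1/L$, and Eq. (16) holds on the support. Distances within a cluster are now at most $L/5$, and distances between clusters lie in $[4L/5,11L/5]$. Different assignments of quarks to clusters thus have disjoint supports. Full antisymmetrization therefore leaves Eq. (17) unchanged.

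The states built at $L,4L,\dots,4^{K-1}L$ also have disjoint supports. They span a $K$-dimensional space of compactly supported states on which $H_5\le E_*-\epsilon$. The number $\epsilon>0$ does not depend on $m$.

**Adding the light quark.** Let $e(m)=e_0(\sigma^2/2m)^{1/3}$. Couple $q$ to these states to form a singlet. Place it in the ground state of $p_\xi^2/2\mu+\sigma|\boldsymbol\xi|$, where $\boldsymbol\xi$ is measured from the heavy center of mass and $\mu$ is the reduced mass.

On singlets, $-\frac34\sum_i\mathbf F_i\cdot\mathbf F_q=1$. Also $\langle|\boldsymbol\xi-\mathbf z|^{-1}\rangle\le\langle p_\xi^2\rangle^{1/2}=O(m^{1/3})$, uniformly in $\mathbf z$. This bounds the heavy-light Coulomb and spin terms. By Eq. (15) it also bounds the effect of the size of the core. Since $e(\mu)=e(m)+O(m^{2/3})$, on the $K$-dimensional space we have

$$
H_{\rm A}\le E_*-\epsilon+e(m)+O(m^{1/3}).\tag{18}
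$$

**The threshold.** In any baryon $Bq$ with $B=\{4,5\}$, the heavy-light potential is at least

$$
\sigma\Big|\mathbf x_q-\frac{\mathbf x_4+\mathbf x_5}2\Big|-\frac{C'}{r_{4q}}-\frac{C'}{r_{5q}}
$$

for a constant $C'$. Restoring the center-of-mass kinetic energy does not change the bottom of the spectrum. We then bound the Hamiltonian of $B$ by $E_B$, and treat the light quark at fixed $\mathbf x_4,\mathbf x_5$.

Assign a fraction $\vartheta$ of $p_q^2/2m$ to each Coulomb term. The light-quark energy is at least $(1-2\vartheta)^{1/3}e(m)-mC'^2/\vartheta$. With $\vartheta\propto m^{2/3}$ this is $e(m)-O(m^{1/3})$. The estimate holds for every partition, so

$$
E_{\rm th}\ge E_*+e(m)-O(m^{1/3}).\tag{19}
$$

Equations (18) and (19) prove the theorem. ∎

For $\alpha=0$ and $v_{ij}=0$, only mass ratios matter. Theorem 3 then gives stability at fixed $m$ when the heavy masses are scaled up far enough.

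## IV. Conclusions

We have studied the stability of $Q^5q$ dibaryons with the six-body motion included. For compact $cccccq$ and $bbbbbq$ states, the instability found in Ref. [7] holds for every color-additive potential with $v_{ij}\ge0$. It does not extend to the full problem. The string model binds these systems at every mass ratio, by more than 30 MeV at physical constituent masses. The antisymmetrized color-additive model binds all six flavor contents when $q$ is light enough.

These are statements about quark models, and they do not establish binding in QCD. The string model omits the Coulomb and spin forces and the color overlap factors of quark exchange. The chromomagnetic repulsion in a compact state exceeds our lower bounds on $\mathcal B$. It should be weaker in the more extended state (7), but we have not shown that the binding survives it. Theorem 3 includes all these effects, but gives no value of $m_K$ and uses the additive potential at distances where it is not expected to be realistic.

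A lattice calculation of $\Omega_{bbb}\Xi_{bb}$ and $\Omega_{bbb}\Omega_{bb}$ with $J^P=1^+$, where the spin repulsion in Eq. (3) is smallest, would be the most direct test.
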